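\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{result}[definition]{Result}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OM}{\Omega}
\newcommand{\bdy}{\partial}
\newcommand{\koba}{\mathsf{k}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\smoo}{\mathcal{C}}
\newcommand{\Desc}{\mathcal{D}}
\newcommand{\Levi}{\mathcal{L}}
\newcommand{\Fix}{\mathsf{Fix}}
\newcommand{\Lef}{\mathsf{L}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

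\title[Visibility and fixed points]{Visibility and fixed points: the Wolff--Denjoy theorem on domains of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Kobayashi distance, visibility, finite type, fixed points, Lefschetz number, Wolff--Denjoy theorem}
\subjclass[2020]{Primary: 32H50; Secondary: 32F45, 32T25, 55M20}

\begin{abstract}
We prove that a holomorphic self-map of a contractible, smoothly bounded pseudoconvex domain of finite type in $\C^d$ either has a fixed point or has iterates that converge to a boundary point. Huang proved this for strongly pseudoconvex domains in 1994. For general domains of finite type with $d\geq 3$, earlier results gave only a periodic point. With no assumption on the topology of the domain, we show that the fixed-point set of a map with relatively compact orbits has finite topological type, and that its Euler characteristic is the Lefschetz number of the map. The main step uses visibility to show that the Kobayashi distance from a compact set has no critical points near the boundary. The results extend to a class of visibility domains with Lipschitz boundary, and the fixed-point formula also holds under Catlin's property~(P).
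\end{abstract}
\maketitle

\section{Introduction and statement of main results}\label{S:intro}

Let $\OM$ be a bounded domain in $\C^d$. We write $\koba_\OM$ for its Kobayashi distance, $\kappa_\OM$ for its Kobayashi--Royden metric, and $\delta(z)$ for the Euclidean distance from $z$ to $\bdy\OM$. The Wolff--Denjoy theorem makes two assertions about a holomorphic self-map $f$ of the unit disk $\D$:
\begin{itemize}
\item[(I)] if the orbits of $f$ are not relatively compact, then they converge to one boundary point;
\item[(II)] if the orbits of $f$ are relatively compact, then $f$ has a fixed point.
\end{itemize}
In several variables, (I) is well understood through the notion of visibility, which was introduced in this setting by Bharali--Zimmer \cite{BZ}. This article shows that visibility can also be used to prove (II). We work with the following form of it, which is due to Chandel--Maitra--Sarkar \cite{CMS}.

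\begin{definition}
Let $\epsilon>0$. A \emph{$(1,\epsilon)$-almost-geodesic} is an absolutely continuous curve $\sigma:[0,T]\to\OM$ such that $\kappa_\OM(\sigma;\sigma')\leq1$ almost everywhere and
\[
|s-t|-\epsilon\leq\koba_\OM(\sigma(s),\sigma(t))\leq|s-t|+\epsilon\quad\forall\,s,t\in[0,T].
\]
We call $\OM$ a \emph{weak visibility domain} if, given $\epsilon>0$ and $p\neq q\in\bdy\OM$, one compact subset of $\OM$ meets all the $(1,\epsilon)$-almost-geodesics that start close enough to $p$ and end close enough to $q$.
\end{definition}

\begin{result}[{\cite[Theorem~1.14]{CMS}}]\label{R:WD}
Let $\OM$ be a bounded, taut, weak visibility domain and let $f:\OM\to\OM$ be holomorphic. Then either all the orbits of $f$ are relatively compact in $\OM$, or the iterates $f^j$ converge locally uniformly to a point of $\bdy\OM$.
\end{result}

Assertion (II) needs a topological hypothesis, as the rotations of an annulus show. It is true for bounded convex domains \cite[Theorem~2.4.20]{Ab89}. Abate \cite{Ab91} proved that, on an acyclic taut manifold, a map with relatively compact orbits has a \emph{periodic} point. He obtained a fixed point in dimension at most two, and conjectured that there is always one. Abate--Heinzner \cite{AH} disproved this: there is a bounded, contractible, taut domain with an automorphism of finite order that fixes no point. The question is therefore whether regularity of the boundary restores (II).

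Huang \cite{Hu} showed that it does for contractible strongly pseudoconvex domains with $\smoo^3$-smooth boundary. His proof rests on the boundary regularity of holomorphic retracts of such domains. For domains of finite type, (I) is due to Bharali--Zimmer \cite{BZ}, but in place of (II) one has had only periodic points; see Bharali--Maitra \cite[Theorem~1.9]{BM}. Recently, Chandel--Chatterjee--Sur \cite{CCS} established (II) for certain special non-convex domains, such as the tetrablock. To our knowledge, the finite-type case has remained open in every dimension $d\geq3$. Our first theorem settles it.

\begin{theorem}\label{T:finitetype}
Let $\OM\subset\C^d$ be a bounded pseudoconvex domain with $\smoo^\infty$-smooth boundary of finite D'Angelo type. Suppose that $\OM$ is contractible or, more generally, has the rational homology of a point. Let $f:\OM\to\OM$ be holomorphic. Then exactly one of the following holds:
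\begin{enumerate}
\item $f$ has a fixed point in $\OM$;
\item the iterates $f^j$ converge locally uniformly to a point of $\bdy\OM$.
\end{enumerate}
\end{theorem}

This is a special case of a theorem that allows corners and arbitrary topology. To state it, we need a definition.

\begin{definition}\label{D:Hopf}
We say that $\OM$ has the \emph{Hopf property} if for every $r>0$ there is a $c(r)>0$ such that, for all holomorphic $\phi:\D\to\OM$ and all $\zeta\in\D$,
\[
\|\phi(\zeta)-\phi(0)\|\geq r\ \Longrightarrow\ \delta(\phi(\zeta))\geq c(r)(1-|\zeta|).
\]
\end{definition}

\noindent This is a version, for single analytic disks, of the $k$-point condition of Bracci--Nikolov--Thomas \cite{BNT}. We write $\Fix(f)$ for the fixed-point set of $f$ and
\[
\Lef(f):=\sum_i(-1)^i\operatorname{tr}\big(f_*:H_i(\OM;\Q)\to H_i(\OM;\Q)\big)
\]
for its Lefschetz number. The latter is defined when $\OM$ has Lipschitz boundary, since $\OM$ is then the interior of a compact topological manifold with boundary. Below, the components of a manifold may have different dimensions.

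\begin{theorem}\label{T:Lefschetz}
Let $\OM$ be a bounded weak visibility domain with Lipschitz boundary. Suppose that $(\OM,\koba_\OM)$ is complete and that $\OM$ has the Hopf property. Let $f:\OM\to\OM$ be holomorphic. Then exactly one of the following holds:
\begin{enumerate}
\item the orbits of $f$ are relatively compact, $\Fix(f)$ is a (possibly empty) complex submanifold diffeomorphic to the interior of a compact manifold with boundary, and
\[
\chi(\Fix(f))=\Lef(f);
\]
\item the iterates $f^j$ converge locally uniformly to a point of $\bdy\OM$.
\end{enumerate}
\end{theorem}

In particular, $\Fix(f)$ has finitely many components. If it is discrete and non-empty, then it has exactly $\Lef(f)$ points. Also, every holomorphic retract of $\OM$ has finite topological type.

The proof develops two ideas of \cite{CMS}: that arguments with almost-geodesics can be localized at one boundary point, and that a holomorphic retract can be studied through the ambient distance, with no information about its own boundary. The first idea leads to the next theorem. The second replaces the regularity theory of retracts in \cite{Hu}.

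If $\OM$ has Lipschitz boundary, then there are a smooth, compactly supported $\nu:\C^d\to\C^d$ with $\|\nu\|\leq1$ and a number $a\in(0,1)$ such that
\begin{equation}\label{E:cone}
z+tv\in\OM\quad\text{if }\xi\in\bdy\OM,\ z\in\OM\cap B(\xi,a),\ \|v-\nu(\xi)\|<a,\ 0<t<a
\end{equation}
(see Section~\ref{S:prelims}). Here $B(\xi,a)$ is the open Euclidean ball. We fix such $\nu$ and $a$.

\begin{theorem}[Monotonicity Lemma]\label{T:mono}
Let $\OM$ be as in Theorem~\ref{T:Lefschetz}, let $K\subset\OM$ be compact and non-empty, and let $\xi\in\bdy\OM$. There exist a neighbourhood $U$ of $\xi$ and $t_0>0$ such that
\[
\koba_\OM(K,z+tv)\leq\koba_\OM(K,z)-t
\]
whenever $z\in U\cap\OM$, $\|v-\nu(\xi)\|<a/2$ and $0<t<t_0$.
\end{theorem}

It is essential that this inequality has no additive error, since we use it for arbitrarily small $t$.

To verify the Hopf property, we use the function from \cite{BZ}
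\[
\MM(r):=\sup\{1/\kappa_\OM(z;X):\delta(z)\leq r,\ \|X\|=1\},
\]
which is bounded and non-decreasing.

\begin{theorem}\label{T:Hopf}
Let $\OM$ be a bounded pseudoconvex domain with $\smoo^2$-smooth boundary such that $\int_0^1\MM(r)\,dr/r<\infty$. Then $\OM$ has the Hopf property.
\end{theorem}

\begin{corollary}\label{C:classes}
A bounded domain $\OM$ with Lipschitz boundary satisfies the hypotheses of Theorem~\ref{T:Lefschetz} in each of the following cases:
\begin{itemize}
\item[$a)$] $\OM$ is an intersection of finitely many smoothly bounded pseudoconvex domains of finite type;
\item[$b)$] $\OM$ is a weak visibility domain and $\koba_\OM(o,\cdot)\geq\frac12\log(1/\delta)-C$ for some $o\in\OM$ and some constant $C$.
\end{itemize}
\end{corollary}

Case $a)$ uses Edigarian's recent theorem \cite{Ed} that domains of finite type are Kobayashi complete. Our last result carries out the same scheme with a plurisubharmonic envelope in place of the distance. It gives a second proof of Theorem~\ref{T:finitetype}, which does not depend on \cite{Ed}. Write $\Levi_\lambda$ for the Levi form of a function $\lambda$. We say that $\OM$ has \emph{property}~(P) if for each $A>0$ there is a $\lambda\in\smoo^2(\overline\OM)$ with $0\leq\lambda\leq1$ and $\Levi_\lambda(X)\geq A\|X\|^2$ on $\bdy\OM$ for all $X\in\C^d$.

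\begin{theorem}\label{T:P}
Let $\OM$ be a bounded pseudoconvex domain with $\smoo^2$-smooth boundary and property~{\rm(P)}. If a holomorphic map $f:\OM\to\OM$ has a relatively compact orbit, then conclusion~{\rm(1)} of Theorem~\ref{T:Lefschetz} holds.
\end{theorem}

\begin{remark}
Abate's conjecture is thus true for all the domains in Theorems~\ref{T:Lefschetz} and~\ref{T:P}. We do not know whether it is true for every smoothly bounded pseudoconvex domain, nor whether the Hopf property can be dropped from Theorem~\ref{T:Lefschetz}.
\end{remark}

The paper is organized as follows. Section~\ref{S:prelims} collects known results and some elementary facts. In Section~\ref{S:Hopf}, we prove Theorem~\ref{T:Hopf} and Corollary~\ref{C:classes}. Section~\ref{S:mono} is devoted to the Monotonicity Lemma. We prove Theorems~\ref{T:Lefschetz} and~\ref{T:finitetype} in Section~\ref{S:WD}, and Theorem~\ref{T:P} in Section~\ref{S:P}.

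\section{Preliminaries}\label{S:prelims}

Throughout, $R$ is the Euclidean diameter of $\OM$. Our normalization is $\koba_\D(0,\zeta)=\tanh^{-1}|\zeta|$, so that
\begin{equation}\label{E:disk}
e^{-2\koba_\D(0,\zeta)}\leq1-|\zeta|\leq2e^{-2\koba_\D(0,\zeta)}.
\end{equation}
We use freely that $\|X\|/R\leq\kappa_\OM(z;X)\leq\|X\|/\delta(z)$. We also use that, if $\koba_\OM$ is complete, then its closed balls are compact and $\OM$ is taut.

\begin{result}[see {\cite[Result~2.1 and Theorem~2.8]{CMS}}]\label{R:geod}
The $\kappa_\OM$-length of an absolutely continuous curve in $\OM$ is at least the $\koba_\OM$-distance between its endpoints. For every $\epsilon>0$, any two points of $\OM$ are joined by a $(1,\epsilon)$-almost-geodesic.
\end{result}

\begin{result}\label{R:ft}
Let $\OM$ be a bounded pseudoconvex domain with $\smoo^\infty$-smooth boundary of finite type. Then:
\begin{enumerate}
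\item $\MM(r)\leq Cr^\epsilon$ for some $C,\epsilon>0$ {\rm(Cho \cite{Cho})};
\item $\OM$ has property~{\rm(P) (Catlin \cite{Cat})};
\item $(\OM,\koba_\OM)$ is complete {\rm(Edigarian \cite[Theorem~1.1]{Ed})}.
\end{enumerate}
\end{result}

\begin{result}[{\cite[Theorem~1.4 and Lemma~2.3]{BZ}}]\label{R:BZ}
A bounded domain with Lipschitz boundary for which $\int_0^1\MM(r)\,dr/r<\infty$ is a weak visibility domain.
\end{result}

\begin{result}[Bedford, Abate; see {\cite[Theorems~2.1.29 and~2.4.3]{Ab89}} and \cite{Ab91}]\label{R:limit}
Let $\OM$ be taut and let $f:\OM\to\OM$ be a holomorphic map with a relatively compact orbit. Then $\{f^j:j\geq1\}$ is relatively compact in $\mathsf{Hol}(\OM,\OM)$. A subsequence of $(f^j)$ converges to a holomorphic retraction $\rho$ onto a closed complex submanifold $M$ of $\OM$. Moreover, $f|_M\in\mathsf{Aut}(M)$, and the closure of $\{(f|_M)^j:j\geq1\}$ is a compact Lie subgroup $G$ of $\mathsf{Aut}(M)$.
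\end{result}

\begin{result}[see {\cite[Chapter~II, \S8]{Ko}}]\label{R:isom}
If $g$ is an isometry of a compact Riemannian manifold without boundary, then $\Lef(g)=\chi(\Fix(g))$.
\end{result}

We shall use visibility in the following uniform form.

\begin{lemma}\label{L:vis}
Let $\OM$ be a bounded weak visibility domain and let $r>0$. There is a $b>0$ such that every $(1,1)$-almost-geodesic whose endpoints are at Euclidean distance at least $r$ contains a point where $\delta\geq b$.
\end{lemma}

\begin{proof}
Otherwise there are such curves $\sigma_j$ with $\max\delta\circ\sigma_j\to0$. Along a subsequence, their endpoints converge to two distinct boundary points. This contradicts weak visibility.
\end{proof}

We next justify \eqref{E:cone}, using the hypertangent cones of nonsmooth analysis (see Rockafellar \cite{Ro}). For $\xi\in\bdy\OM$, consider the vectors $v$ such that $z+tw\in\OM$ for all $z\in\OM$, $w\in\C^d$ and $t>0$ with $(z,w,t)$ close enough to $(\xi,v,0)$. Such vectors exist because $\OM$ is, near $\xi$, the region above a Lipschitz graph. They form a convex cone, since
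\begin{equation}\label{E:twostep}
z+tw=(z+tv_1)+t(w-v_1)
\end{equation}
and $w-v_1$ is close to $v_2$ when $w$ is close to $v_1+v_2$. The condition is open in $(\xi,v)$. So a partition of unity produces $\nu$, and the compactness of $\bdy\OM$ gives a uniform $a$.

The same construction can be made for functions.

\begin{definition}
Let $u$ be a continuous real function on a smooth manifold $N$ and let $x\in N$. The \emph{descent cone} $\Desc_x(u)$ consists of all $v\in T_xN$ such that, in a chart around $x$,
\[
u(y+tw)<u(y)
\]
for all $(y,w,t)$ close enough to $(x,v,0)$ with $t>0$.
\end{definition}

\begin{lemma}\label{L:cone}
The set $\Desc_x(u)$ does not depend on the chart, and it is an open convex cone (possibly empty). If $X$ is a smooth vector field with $X(x)\in\Desc_x(u)$ for all $x$ in an open set, then $u$ is strictly decreasing along the trajectories of $X$ in that set.
\end{lemma}

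\begin{proof}
If $\Psi$ is a change of chart, then $\Psi(y+tw)=\Psi(y)+tw'$, where $w'\to d\Psi_x(v)$ as $(y,w,t)\to(x,v,0)$. This gives the first claim. Openness and positive homogeneity are clear, and convexity follows from \eqref{E:twostep}. A trajectory $\gamma$ satisfies $\gamma(s+t)=\gamma(s)+t\big(X(\gamma(s))+o(1)\big)$. Hence, for each $s$, we have $u(\gamma(s+t))<u(\gamma(s))$ for all small $t>0$. A continuous function with this property is strictly decreasing.
\end{proof}

\section{The Hopf property}\label{S:Hopf}

\subsection{The proof of Theorem~\ref{T:Hopf}}
We first prove an estimate whose constant depends on the centre of the disk. The point is that $1-|\zeta|$ appears to the first power, although $\OM$ need not have a plurisubharmonic defining function.

\begin{lemma}\label{L:barrier}
Let $\OM$ be as in Theorem~\ref{T:Hopf}. There is a $c_0>0$ such that every holomorphic $\phi:\D\to\OM$ satisfies
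\[
\delta(\phi(\zeta))\geq c_0\,\delta(\phi(0))^2\,(1-|\zeta|)\quad\forall\,\zeta\in\D.
\]
\end{lemma}

\begin{proof}
Choose $\delta_0\in(0,1)$ such that $\delta$ is $\smoo^2$-smooth, with bounded second derivatives, on $\{z\in\OM:\delta(z)<\delta_0\}$. By Oka's lemma, $-\log\delta$ is plurisubharmonic. So on this set $\Levi_\delta(X)\leq0$ whenever $\partial\delta(X)=0$. Splitting an arbitrary $X$ into its complex tangential and normal parts, we get
\[
\Levi_\delta(X)\leq C\|X\|\,|\partial\delta(X)|.
\]
Put $p:=\delta\circ\phi$. Since $\kappa_\OM(\phi(\zeta);\phi'(\zeta))\leq1/(1-|\zeta|)$, we have $\|\phi'(\zeta)\|\leq\MM(p(\zeta))/(1-|\zeta|)$. Also, $\Delta p=4\Levi_\delta(\phi')$ and $|\nabla p|=2|\partial\delta(\phi')|$. Therefore, with $C_1:=2C$,
\begin{equation}\label{E:drift}
\Delta p\leq C_1\frac{\MM(p)}{1-|\zeta|}\,|\nabla p|\quad\text{on }\{p<\delta_0\}.
\end{equation}

For $0\leq s<1$, let
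\[
q(s):=1+\frac{C_1}{1-s}\int_1^2\MM(x(1-s))\,dx.
\]
This function is continuous, and $q(s)>C_1\MM(1-s)/(1-s)$. By hypothesis, $Q:=\int_0^1q<\infty$. Set $\alpha:=p(0)/(2R)$ and $\beta:=\min\{p(0)/2,\delta_0\}$. The Schwarz lemma gives $\|\phi(\zeta)-\phi(0)\|\leq R|\zeta|$, so $p\geq p(0)/2\geq\beta$ on $\{|\zeta|\leq\alpha\}$.

On the annulus $\alpha\leq|\zeta|<1$, consider the barrier
\[
h(\zeta):=\alpha\beta\int_{|\zeta|}^1\frac1x\exp\Big(-\int_0^xq\Big)\,dx.
\]
It satisfies
\[
\alpha\beta e^{-Q}(1-|\zeta|)\leq h(\zeta)\leq\beta(1-|\zeta|),\qquad\Delta h=q(|\zeta|)\,|\nabla h|>0.
\]
Thus $p-h\geq0$ on $|\zeta|=\alpha$, and $\liminf_{|\zeta|\to1}(p-h)\geq0$. If $p-h$ were negative somewhere, it would attain a negative minimum inside the annulus. At that point $p<\min\{\delta_0,1-|\zeta|\}$ and $\nabla p=\nabla h\neq0$, so
\[
\Delta p\geq\Delta h=q(|\zeta|)\,|\nabla p|>C_1\frac{\MM(p)}{1-|\zeta|}\,|\nabla p|.
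\]
This contradicts \eqref{E:drift}. Hence $p(\zeta)\geq\alpha\beta e^{-Q}(1-|\zeta|)$ on all of $\D$. Since $p(0)\leq R$, the product $\alpha\beta$ is at least a fixed multiple of $p(0)^2$.
\end{proof}

We remove the dependence on $\delta(\phi(0))$ by the length estimate that underlies the visibility theorems of \cite{BZ,BM,CMS}, applied to a radius of the disk.

\begin{proof}[The proof of Theorem~\ref{T:Hopf}]
Suppose that $\|\phi(\zeta)-\phi(0)\|\geq r$. After a rotation, $\zeta=\tanh T$ with $T>0$. Put $\sigma(s):=\phi(\tanh s)$ and $\theta:=\delta(\phi(\zeta))/(1-|\zeta|)$. For $0\leq s\leq T$, apply Lemma~\ref{L:barrier} to $\phi$ composed with an automorphism of $\D$ that sends $0$ to $\tanh s$. By \eqref{E:disk},
\[
2\theta e^{-2T}\geq\delta(\sigma(T))\geq c_0\,\delta(\sigma(s))^2e^{-2(T-s)}.
\]
So $\delta(\sigma(s))\leq\tau e^{-s}$, where $\tau:=(2\theta/c_0)^{1/2}$. As $\kappa_\OM(\sigma;\sigma')\leq1$, it follows that
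\[
r\leq\int_0^T\|\sigma'(s)\|\,ds\leq\int_0^\infty\MM(\tau e^{-s})\,ds=\int_0^\tau\frac{\MM(x)}{x}\,dx.
\]
The last integral tends to $0$ with $\tau$. Hence $\theta$ has a positive lower bound that depends only on $r$ and $\OM$.
\end{proof}

\subsection{The proof of Corollary~\ref{C:classes}}

\begin{proof}[The proof of Corollary~\ref{C:classes}]
$a)$ Write $\OM=\bigcap_i\OM_i$. On $\OM$ we have $\delta=\min_i\operatorname{dist}(\cdot,\bdy\OM_i)$, $\kappa_\OM\geq\max_i\kappa_{\OM_i}$ and $\koba_\OM\geq\max_i\koba_{\OM_i}$. So completeness and the bound $\MM(r)\leq Cr^\epsilon$ in Result~\ref{R:ft} pass from the $\OM_i$ to $\OM$. The same is true of the Hopf property, which each $\OM_i$ has by Theorem~\ref{T:Hopf}. Weak visibility follows from Result~\ref{R:BZ}.

$b)$ The lower bound shows that closed $\koba_\OM$-balls are compact, so $\koba_\OM$ is complete. Let $z=\phi(0)$ and $w=\phi(\zeta)$ satisfy $\|z-w\|\geq r$. By Lemma~\ref{L:vis}, a $(1,1)$-almost-geodesic from $z$ to $w$ contains a point $y$ of a compact set that depends only on $r$. Hence
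\[
\koba_\D(0,\zeta)\geq\koba_\OM(z,w)\geq\koba_\OM(y,w)-1\geq\tfrac12\log(1/\delta(w))-C(r).
\]
The Hopf property now follows from \eqref{E:disk}.
\end{proof}

\section{The Monotonicity Lemma}\label{S:mono}

In this section, $\OM$ is a bounded domain with Lipschitz boundary and the Hopf property.

\subsection{Two preparatory lemmas}
The constant in the Hopf property becomes as large as we please when the centre of the disk is near the boundary.

\begin{lemma}\label{L:large}
Given $r,A>0$, there is an $\eta>0$ with the following property. If $\phi:\D\to\OM$ is holomorphic, $\delta(\phi(0))<\eta$ and $\|\phi(\zeta)-\phi(0)\|\geq r$, then $\delta(\phi(\zeta))\geq A(1-|\zeta|)$.
\end{lemma}

\begin{proof}
Let $c:=c(r/2)$. Composing with automorphisms of $\D$ and using \eqref{E:disk}, we have
\begin{equation}\label{E:invHopf}
\|\phi(\zeta_1)-\phi(\zeta_2)\|\geq r/2\ \Longrightarrow\ \delta(\phi(\zeta_2))\geq c\,e^{-2\koba_\D(\zeta_1,\zeta_2)}.
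\end{equation}
Choose $S>0$ with $ce^{2S}\geq2A$, and put $\eta:=ce^{-2S}$. By \eqref{E:invHopf} with $\zeta_2=0$, we have $\|\phi(\zeta_1)-\phi(0)\|<r/2$ whenever $\koba_\D(0,\zeta_1)\leq S$. In particular, $T:=\koba_\D(0,\zeta)>S$. Let $\zeta_1$ be the point of the segment $[0,\zeta]$ with $\koba_\D(0,\zeta_1)=S$. Then $\|\phi(\zeta)-\phi(\zeta_1)\|\geq r/2$, and so
\[
\delta(\phi(\zeta))\geq ce^{-2(T-S)}\geq2Ae^{-2T}\geq A(1-|\zeta|).\qedhere
\]
\end{proof}

An inward translation need not map all of $\OM$ into $\OM$. Near the boundary, it nevertheless contracts the metric of the whole domain. The device of perturbing a slightly shrunken disk was used by Nikolov--Pflug--Thomas \cite{NPT} to study the Lipschitz continuity of the Lempert function. Here we combine it with a dilation.

\begin{lemma}\label{L:contract}
For each $L\geq1$ there is an $\eta_L>0$ such that
\[
\kappa_\OM(z+tv;X)\leq\frac{\kappa_\OM(z;X)}{1+Lt}\quad\forall\,X\in\C^d
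\]
whenever $\xi\in\bdy\OM$, $z\in\OM\cap B(\xi,a/2)$, $\delta(z)<\eta_L$, $\|v-\nu(\xi)\|<a/2$ and $0<t<a/(L+2)$.
\end{lemma}

\begin{proof}
Put $\Lambda:=L+2$. Let $\eta_L$ be given by Lemma~\ref{L:large} for $r:=a/(2\Lambda)$ and $A:=3+\Lambda R$. For a holomorphic $\phi:\D\to\OM$ with $\phi(0)=z$, define
\[
\phi_t(\zeta):=\phi((1-t)\zeta),\qquad\psi:=\phi_t+t\big(v+\Lambda(\phi_t-z)\big).
\]
We claim that $\psi(\zeta)\in\OM$ for every $\zeta\in\D$.
\smallskip

\noindent{\bf Case 1.} $\|\phi_t(\zeta)-z\|<r$. Then $\phi_t(\zeta)\in B(\xi,a)$, and $v+\Lambda(\phi_t(\zeta)-z)$ is at distance less than $a$ from $\nu(\xi)$. So \eqref{E:cone} applies.
\smallskip

\noindent{\bf Case 2.} $\|\phi_t(\zeta)-z\|\geq r$. Then $\delta(\phi_t(\zeta))\geq At$ by Lemma~\ref{L:large}, whereas $\|\psi(\zeta)-\phi_t(\zeta)\|\leq(2+\Lambda R)t<At$.
\smallskip

This proves the claim. Now $\psi(0)=z+tv$ and $\psi'(0)=(1-t)(1+\Lambda t)\phi'(0)$. Since $\Lambda t<1$, we have $(1-t)(1+\Lambda t)\geq1+Lt$. The lemma follows from the definition of $\kappa_\OM$.
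\end{proof}

\subsection{The proof of Theorem~\ref{T:mono}}
Visibility forces an almost-geodesic from $z$ to $K$ to reach a fixed compact set before it leaves a small ball around $\xi$. We translate this initial arc only.

\begin{proof}[The proof of Theorem~\ref{T:mono}]
Fix $r>0$ with $2r<\min\{a/2,\eta_1,\operatorname{dist}(\xi,K)\}$, and let $b$ be given by Lemma~\ref{L:vis} for this $r$. Put
\[
L:=2+8/b,\qquad t_0:=\min\{b/4,\ a/(L+2)\}.
\]
By completeness, the closed $\koba_\OM$-neighbourhood of radius $1$ of a compact set is compact. So there is a neighbourhood $U\subset B(\xi,r)$ of $\xi$ such that
\begin{equation}\label{E:U}
z\in U\cap\OM,\ \koba_\OM(z,y)\leq1\ \Longrightarrow\ \delta(y)<\min\{b,\eta_L\}.
\end{equation}

Let $z$, $v$ and $t$ be as in the statement, and let $0<\epsilon\leq1$. Choose a $(1,\epsilon)$-almost-geodesic $\sigma:[0,T]\to\OM$ from $z$ to a $\koba_\OM$-nearest point of $K$. Then $T\leq\koba_\OM(K,z)+\epsilon$. Apply Lemma~\ref{L:vis} to the arc of $\sigma$ that ends where $\sigma$ first meets $\bdy B(\xi,2r)$. We obtain an $s_0$ such that
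\[
\sigma([0,s_0])\subset\overline{B(\xi,2r)}\quad\text{and}\quad\delta(y)\geq b,\text{ where }y:=\sigma(s_0).
\]
By \eqref{E:U}, $s_0>1$ and $\delta\circ\sigma<\eta_L$ on $[0,1]$. On $[1,s_0]$ we have $\delta\circ\sigma\leq2r<\eta_1$. We estimate the length of $\sigma+tv$ by Lemma~\ref{L:contract}, with the constant $L$ on $[0,1]$ and the constant $1$ on $[1,s_0]$. As $Lt<1$, this gives
\[
\koba_\OM(z+tv,y+tv)\leq\frac1{1+Lt}+s_0-1\leq s_0-\frac{Lt}2.
\]
Next, $\|tv\|\leq2t\leq b/2$, so $\delta\geq b/2$ on the segment $[y,y+tv]$. Hence $\koba_\OM(y+tv,y)\leq4t/b$. Finally, $\koba_\OM(K,y)\leq T-s_0$. Adding the three estimates,
\[
\koba_\OM(K,z+tv)\leq T-\frac{Lt}2+\frac{4t}b\leq\koba_\OM(K,z)+\epsilon-t.
\]
Neither $U$ nor $t_0$ depends on $\epsilon$, so we may let $\epsilon\to0$.
\end{proof}

\section{The Lefschetz formula and the Wolff--Denjoy theorem}\label{S:WD}

\subsection{Preparations}
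We isolate the properties of the distance function that we need.

\begin{definition}\label{D:Lyap}
A continuous function $u:\OM\to\R$ is a \emph{Lyapunov function} for a holomorphic map $f:\OM\to\OM$ if
\begin{enumerate}
\item $u\circ f\leq u$;
\item there is an $S\in(-\infty,\infty]$ such that $u<S$ and $u(z)\to S$ as $z\to\bdy\OM$;
\item $\nu(z)\in\Desc_z(u)$ for all $z$ outside a compact subset of $\OM$.
\end{enumerate}
\end{definition}

The next proof is an equivariant form of the isotopy argument in the Grove--Shiohama theory \cite{GS} of critical points of distance functions. It is carried out on the retract $M$ of Result~\ref{R:limit}.

\begin{proposition}\label{P:Lyap}
Let $\OM$ be a bounded taut domain with Lipschitz boundary. Let $f:\OM\to\OM$ be a holomorphic map that has a relatively compact orbit and a Lyapunov function $u$. Then conclusion~{\rm(1)} of Theorem~\ref{T:Lefschetz} holds.
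\end{proposition}

\begin{proof}
Let $\rho$, $M$ and $G$ be as in Result~\ref{R:limit}. All orbits of $f$ are relatively compact. As $\rho$ is a limit of iterates, $\Fix(f)\subset M$. So $\Fix(f)$ is the fixed-point set of the compact group $G$, and it is a complex submanifold by Cartan's linearization theorem.

Passing to limits in $u\circ f^j\leq u$, we get $u\circ\rho\leq u$ on $\OM$, and $u\circ g\leq u$ on $M$ for all $g\in G$. Since $G$ is a group, $u|_M$ is $G$-invariant. Fix $c_0<S$ such that $\nu(z)\in\Desc_z(u)$ whenever $u(z)>c_0$.
\smallskip

\noindent{\bf Step 1.} \emph{An invariant descent field on $M$.}
For $x\in M$, put $Y(x):=d\rho_x(\nu(x))\in T_xM$. Suppose that $u(x)>c_0$. There is a chart of $\OM$ around $x$ in which $M$ is a linear subspace and $\rho$ is a linear projection onto it. In this chart, let $y\in M$ be near $x$, let $w$ be tangent to $M$ and near $Y(x)$, and let $t>0$ be small. The vector $v:=w+\nu(x)-Y(x)$ is near $\nu(x)$, and so
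\[
u(y+tw)=u(\rho(y+tv))\leq u(y+tv)<u(y).
\]
Thus $Y(x)\in\Desc_x(u|_M)$. Now average with respect to the Haar probability measure of $G$:
\[
X(x):=\int_G(dg_x)^{-1}\,Y(g(x))\,dg.
\]
This is a smooth $G$-invariant vector field on $M$. By Lemma~\ref{L:cone} and the invariance of $u|_M$, the integrand lies in the open convex set $\Desc_x(u|_M)$ when $u(x)>c_0$. Hence so does $X(x)$.

Take a smooth, proper, $G$-invariant function $\vartheta:M\to[0,\infty)$ and divide $X$ by $1+(X\vartheta)^2$. This preserves the above properties and makes $X$ complete. Let $\Phi_t$ be its flow. By Lemma~\ref{L:cone},
\begin{equation}\label{E:flow}
u(\Phi_t(x))<u(x)\quad\text{if }u(x)>c_0\text{ and }t>0.
\end{equation}

\noindent{\bf Step 2.} \emph{A compact invariant core of $M$.}
In this step all sets are subsets of $M$. Fix $c_0<c_1<c_2<c_3<S$. Every forward trajectory meets $\{u\leq c_1\}$. Indeed, otherwise it would stay in a compact subset of $\{u\geq c_1\}$ and $u$ would have a limit along it. Then $u$ would be constant along the trajectory of any of its limit points, contrary to \eqref{E:flow}.

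Let $\mu:=\min\{c_2-c_1,c_3-c_2\}$. Choose $\tau>0$ such that $|u\circ\Phi_t-u|<\mu/2$ on the compact set $\{u\leq c_3\}$ for $0\leq t\leq\tau$. By \eqref{E:flow}, there is an $\eta\in(0,\mu)$ with $u\circ\Phi_\tau\leq u-\eta$ on $\{c_1\leq u\leq c_3\}$. Take a smooth $G$-invariant function $u_1$ on $M$ with $|u_1-u|<\eta/3$, and set
\[
u_2:=\frac1\tau\int_0^\tau u_1\circ\Phi_t\,dt.
\]
Then $u_2$ is smooth and $G$-invariant, $|u_2-u|<\mu$ on $\{u\leq c_3\}$, and
\[
Xu_2=(u_1\circ\Phi_\tau-u_1)/\tau<0\quad\text{on }\{c_1\leq u\leq c_3\}.
\]
It follows that $P:=\{u\leq c_3\}\cap\{u_2\leq c_2\}$ is a compact $G$-invariant manifold with smooth boundary $\bdy P\subset\{c_1<u<c_3\}$. It contains $\{u\leq c_1\}$, and $X$ points strictly into $P$ along $\bdy P$.

Each trajectory that starts outside $P$ therefore crosses $\bdy P$ exactly once, and transversally. So $(x,t)\mapsto\Phi_{-t}(x)$ is a $G$-equivariant diffeomorphism
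\[
\bdy P\times[0,\infty)\longrightarrow M\setminus\operatorname{int}P.
\]
Consequently, $M$ deformation retracts onto $P$. Further, $\Fix(f)$ is obtained from the compact manifold with boundary $E:=\Fix(f)\cap P$ by attaching the collar $\bdy E\times[0,\infty)$. Hence $\Fix(f)$ is diffeomorphic to the interior of $E$, and
\begin{equation}\label{E:core}
\chi(\Fix(f))=\chi(E),\qquad\Lef(f|_M)=\Lef(f|_P).
\end{equation}

\noindent{\bf Step 3.} \emph{The Lefschetz number.}
The compact group $G$ acts smoothly on $\bdy P$ and on the double of $P$, so it preserves Riemannian metrics on both. Result~\ref{R:isom} gives $\Lef(f|_{\bdy P})=\chi(\bdy E)$. Applied to the double, together with the Mayer--Vietoris sequence, it gives
\[
2\Lef(f|_P)-\Lef(f|_{\bdy P})=2\chi(E)-\chi(\bdy E).
\]
Hence $\Lef(f|_P)=\chi(E)$.

The space $H_*(\OM;\Q)$ is spanned by finitely many cycles. On their supports, some iterate $f^j$ with $j\geq1$ is so close to $\rho$ that the linear homotopy between them stays in $\OM$. Thus $(f_*)^j=\rho_*$. So $f_*$ commutes with the idempotent $\rho_*$ and is nilpotent on its kernel. The inclusion of $M$ identifies $H_*(M;\Q)$ with the image of $\rho_*$. Therefore $\Lef(f)=\Lef(f|_M)$. In view of \eqref{E:core}, the proof is complete.
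\end{proof}

\subsection{The proofs of Theorems~\ref{T:Lefschetz} and~\ref{T:finitetype}}

\begin{proof}[The proof of Theorem~\ref{T:Lefschetz}]
The two alternatives exclude each other. Since $\OM$ is taut, Result~\ref{R:WD} lets us assume that the orbits of $f$ are relatively compact. Let $K$ be the closure of one orbit, so that $f(K)\subset K$, and put $u:=\koba_\OM(K,\cdot)$.

Then $u\circ f\leq u$, because $f$ does not increase $\koba_\OM$. By completeness, $u(z)\to\infty$ as $z\to\bdy\OM$. By Theorem~\ref{T:mono} and the continuity of $\nu$, we have $\nu(z)\in\Desc_z(u)$ for all $z\in\OM$ near any given boundary point. So $u$ is a Lyapunov function, and Proposition~\ref{P:Lyap} applies.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{T:finitetype}]
By Corollary~\ref{C:classes}, we may apply Theorem~\ref{T:Lefschetz}. The hypothesis on homology gives $\Lef(f)=1$. If the iterates do not converge to a boundary point, then $\chi(\Fix(f))=1$, and so $\Fix(f)\neq\emptyset$. The two alternatives clearly exclude each other.
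\end{proof}

\section{Domains with property (P)}\label{S:P}

In this section, $\OM$ is as in Theorem~\ref{T:P}. By Kerzman--Rosay \cite{KR}, $\OM$ is taut and carries a continuous negative plurisubharmonic function that tends to $0$ at $\bdy\OM$. As in \cite{KR,Wa}, we shall compare a plurisubharmonic function with its translates. The next lemma lets us translate along the whole boundary at once. It provides a family of inward vectors that is an analytic multifunction in the sense of S{\l}odkowski \cite{Sl}.

\begin{lemma}\label{L:multi}
There exist $\ell>0$ and a continuous function $\varrho:N\to[a/6,a/2]$, where $N:=\{z\in\OM:\delta(z)<2\ell\}$, with the following property. If $z_0\in N$ and $\|v_0-\nu(z_0)\|\leq\varrho(z_0)$, then there is a $\C^d$-valued holomorphic map $V$ near $z_0$ with $V(z_0)=v_0$ and $\|V-\nu\|\leq\varrho$.
\end{lemma}

\begin{proof}
Let $A$ be a large constant, to be chosen in terms of $\nu$ and $a$. Take a function $\lambda_0$ given by property~(P) for the constant $3A$, and put $\lambda:=\exp(\lambda_0-1)$. Then $0\leq\lambda\leq1$ and, if $\ell$ is small,
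\begin{equation}\label{E:lambda}
\Levi_\lambda(X)\geq A\|X\|^2+|\partial\lambda(X)|^2\quad\text{on }N.
\end{equation}
Set $\varrho:=(a/6)e^\lambda$.

Translate $z_0$ to $0$ and write $w:=v_0-\nu(0)$. If $\|w\|<\varrho(0)$, we take $V$ constant. So assume that $\|w\|=\varrho(0)$. By Taylor's formula,
\begin{equation}\label{E:taylor}
\log\varrho(z)=\log\|w\|+\re q(z)+\Levi_\lambda(z)+o(\|z\|^2).
\end{equation}
Here the derivatives of $\lambda$ are taken at $0$, and $q(z)=2\partial\lambda(z)+O(\|z\|^2)$ is a holomorphic polynomial. Put
\[
n(z):=\nu(z)-\nu(0),\qquad m(z):=\langle n(z),w\rangle/\|w\|^2.
\]
Let $h$ be the $\C$-linear form whose real part is the differential of $\re m$ at $0$. With a constant $C$ that depends only on $\nu$ and $a$, we have
\[
\|n(z)\|+|m(z)|+|h(z)|\leq C\|z\|,\qquad|\re(h-m)(z)|\leq C\|z\|^2.
\]

Define $H:=e^{q+h}$ and $V:=\nu(0)+Hw$. Then $V(0)=v_0$ and
\[
\|V-\nu\|^2=|H|^2\|w\|^2\Big(1-2\re\frac mH+\frac{\|n\|^2}{|H|^2\|w\|^2}\Big).
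\]
We have $m/H=m-m(q+h)+O(\|z\|^3)$ and $2|m|\,|\partial\lambda(z)|\leq|m|^2+|\partial\lambda(z)|^2$. Using $\log(1+x)\leq x$, we obtain
\[
\log\|V(z)-\nu(z)\|\leq\log\|w\|+\re q(z)+|\partial\lambda(z)|^2+C'\|z\|^2+o(\|z\|^2),
\]
where $C'$ depends only on $\nu$ and $a$. Choose $A>C'$. Then \eqref{E:lambda} and \eqref{E:taylor} give $\|V-\nu\|\leq\varrho$ near $0$.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{T:P}]
By Proposition~\ref{P:Lyap}, it suffices to construct a Lyapunov function.

Decrease $\ell$ so that $\{\delta\geq\ell\}\neq\emptyset$, $2\ell<a$, and $\|\nu(z)-\nu(\xi)\|<a/4$ whenever $\|z-\xi\|<2\ell$. Let $z\in N$, $\|v-\nu(z)\|\leq\varrho(z)$ and $0<t<a$. Applying \eqref{E:cone} at a boundary point nearest to $z$, we see that
\begin{equation}\label{E:depth}
B(z+tv,\,at/4)\subset\OM.
\end{equation}

Let $K$ be the closure of $\bigcup_{j\geq0}f^j(\{\delta\geq\ell\})$. By Result~\ref{R:limit}, $K$ is a compact subset of $\OM$, and $f(K)\subset K$. Since $\koba_\OM(z,w)\geq\|z-w\|/R$, the function
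\[
F:=\min\{0,\ \beta\,\koba_\OM(K,\cdot)-1\}
\]
has compact support in $\OM$ if $\beta$ is large. Fix such a $\beta$. Then $F$ is Lipschitz for the Euclidean distance, $F=-1$ on $K$, and $F\circ f\leq F$.

Let $u$ be the largest plurisubharmonic minorant of $F$. It has the following properties.
\begin{itemize}
\item We have $-1\leq u\leq F$, and $u<0$ by the maximum principle.
\item We have $u\circ f\leq u$, since $u\circ f$ is a plurisubharmonic minorant of $F$.
\item The function $u$ tends to $0$ at $\bdy\OM$, since a large multiple of the Kerzman--Rosay function lies below $F$. Hence $u$ is continuous, by Walsh's theorem \cite{Wa}.
\item We have $u\leq-c\,\delta$ for some $c>0$, by the classical Hopf lemma.
\end{itemize}

It remains to verify condition~(3) of Definition~\ref{D:Lyap}. For $0<t<a$ and $z\in N$, put
\[
u_t(z):=\max\{u(z+tv):\|v-\nu(z)\|\leq\varrho(z)\}.
\]
This function is continuous. By Lemma~\ref{L:multi}, near each $z_0\in N$ it has a plurisubharmonic minorant $u(z+tV(z))$ that agrees with it at $z_0$. So $u_t$ satisfies the local sub-mean-value inequality on complex lines, and is plurisubharmonic. By \eqref{E:depth} and the Lipschitz continuity of $F$, there are $c_1,C_2>0$, independent of $t$, such that
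\[
u_t\leq-c_1t\quad\text{and}\quad u_t\leq F+C_2t\quad\text{on }N.
\]

Choose $C_3>0$ with $C_3u<-(c_1+C_2)$ on $\operatorname{supp}F$, and consider the plurisubharmonic function
\[
w_t:=u_t+c_1t+C_3t\,u
\]
on $N$. On $N\cap\operatorname{supp}F$ we have $w_t<F$, and on the rest of $N$ we have $w_t\leq0=F$. In particular, $w_t<-1=u$ on $N\cap\{\delta\geq\ell\}$. So $\max\{u,w_t\}$ extends by $u$ to a plurisubharmonic minorant of $F$ on $\OM$. Hence $w_t\leq u$. That is,
\[
u(z+tv)\leq u(z)-t\big(c_1+C_3u(z)\big)
\]
for $z\in N$, $\|v-\nu(z)\|\leq a/6$ and $0<t<a$. Near $\bdy\OM$ we have $c_1+C_3u>0$, and so $\nu(z)\in\Desc_z(u)$ there.
\end{proof}

\begin{remark}
A domain as in Theorem~\ref{T:finitetype} is taut by \cite{KR}. It is a weak visibility domain with property~(P), by Result~\ref{R:BZ} and parts (1) and (2) of Result~\ref{R:ft}. Result~\ref{R:WD} and Theorem~\ref{T:P} therefore give the second proof of Theorem~\ref{T:finitetype}, which makes no use of completeness.
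\end{remark}

\end{document}
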